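\documentclass{amsart}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rema}{Remark}[section]
\newtheorem{assumption}{Hypothesis}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pa}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}

\title[Unconditional well-posedness of fKdV in $L^2(\R)$]{A short proof of unconditional well-posedness in $L^2(\R)$ for fractional KdV equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{fractional KdV equation; unconditional uniqueness; bilinear estimates}
\subjclass[2010]{35Q53; 35A02}

\begin{document}

\begin{abstract}
Molinet and Zhu recently proved that the fractional KdV equation
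$$
\pa_t u-D_x^\al\pa_x u+\tfrac12\pa_x(u^2)=0,
$$
as well as its analogues with a general dispersive symbol, is unconditionally globally well-posed in $L^2(\R)$ when $\frac{55}{38}<\al\le 2$. We give a short and self-contained proof, which covers the larger range $\frac43<\al\le2$. The difference of two solutions is estimated in $L^2(\R)$ itself, with one integration by parts in time. The only auxiliary norms are H\"older norms in time.
\end{abstract}

\maketitle

\section{Introduction}
We study the real-valued solutions of the Cauchy problem
\begin{equation}\label{fKdV}
\begin{cases}
\pa_t u+L_{\al+1}u+\frac12\pa_x(u^2)=0,\quad (t,x)\in\R\times\R,\\
u(0,\cdot)=u_0\in L^2(\R),
\end{cases}
\end{equation}
under the same assumption on the dispersion as in \cite{MZ}.

\begin{assumption}\label{Hy}
The operator $L_{\al+1}$ has Fourier symbol $-ip$, with $p\in C^1(\R)\cap C^2(\R\setminus\{0\})$ real and odd. There is $\xi_0>0$ such that $p'(\xi)\sim\xi^\al$ and $p''(\xi)\sim\xi^{\al-1}$ on $[\xi_0,+\infty[$.
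\end{assumption}

The model is $p(\xi)=\xi|\xi|^\al$, which gives the Korteweg--de Vries (KdV) equation for $\al=2$ and the Benjamin--Ono equation for $\al=1$. The sign of $p$ is immaterial, since $u(t,x)\mapsto-u(t,-x)$ reverses it. The equation makes sense as soon as $u\in L^\infty_{loc}L^2(\R)$, and well-posedness in $L^2(\R)$ is called unconditional if uniqueness holds in this whole class.

This notion is due to Kato \cite{Kato95}. For KdV, unconditional uniqueness in $L^2$ was obtained by Zhou \cite{Zhou} on the line and by Babin, Ilyin and Titi \cite{BIT} on the circle. For $\al<2$, Picard iteration fails in every $H^s(\R)$, see \cite{MST}. By means of gauge transforms, the model equation with $1<\al<2$ was nevertheless shown to be well-posed in $L^2(\R)$ by Herr, Ionescu, Kenig and Koch \cite{HIKK}, and below $L^2(\R)$ by Ai and Liu \cite{AL}. Unconditional results at positive regularity were proved by Molinet and Vento \cite{MV} and, for the Benjamin--Ono equation, by Mosincat and Pilod \cite{MP}.

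The first unconditional result in $L^2(\R)$ with $\al<2$, and the only one we know of, is the theorem of Molinet and Zhu \cite{MZ}, which covers $\frac{55}{38}<\al\le2$. They place the solutions in a sum of two Bourgain spaces and estimate differences in a Sobolev space of negative index. There the product of a solution and a difference is no longer controlled in $L^1_x$. A second family of refined estimates is therefore needed, and three exponents have to be fitted to a system of eight constraints. Our purpose is to give a simpler proof of their theorem. It also yields a larger range of $\al$.

\begin{theo}\label{main}
Let Hypothesis \ref{Hy} hold with $\frac43<\al\le2$, and let $u_0\in L^2(\R)$.
\begin{enumerate}
\item[(i)] The problem \eqref{fKdV} has a solution $u\in C(\R;L^2(\R))$, and $\|u(t)\|_{L^2}=\|u_0\|_{L^2}$ for all $t$.
\item[(ii)] For any interval $I\ni0$, every solution to \eqref{fKdV} in $L^\infty_{loc}(I;L^2(\R))$ coincides with $u$ on $I$.
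\item[(iii)] For any $T>0$, the map $u_0\mapsto u$ is continuous from $L^2(\R)$ into $C([-T,T];L^2(\R))$.
\end{enumerate}
\end{theo}

\begin{rema}
No earlier well-posedness result is used, even for smooth data. Apart from basic Fourier and functional analysis, we only need van der Corput's lemma and the Hardy--Littlewood--Sobolev inequality.
\end{rema}

We now describe the argument. Suppose that the part of $e^{tL_{\al+1}}u(t)$ with frequencies of size at most $N$ is H\"older continuous in $L^2$, with an exponent larger than $\frac12$, on the time scale $N^{-\de}$. Then $u$ obeys the linear and bilinear estimates of free waves on intervals of length $N^{-\de}$. Conversely, H\"older regularity is proved by testing the equation against a free wave. The Strichartz estimate gives it with $\de=\frac43$. Next, among three frequencies with sum zero, two always have well separated group velocities. Hence the bilinear estimate applies to every interaction, and it essentially halves the distance from $\de$ to $2-\al$. By iteration we reach every $\de>2-\al$. All this takes place at the $L^2$ level, so one proof serves for solutions and for their differences.

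Let then $w$ be the difference of two solutions with the same datum. We integrate by parts once in time in the $L^2$ energy identity for $w$. The worst quartic term carries a factor $N^{2-\al}/M$, where $N$ and $M$ are a high and a low frequency of $w$. The factor $1/M$ is harmless because $w(0)=0$ and the nonlinearity is a derivative. Two bilinear estimates gain $N^{\de-\al}$. We thus need $2-\al<\de<2\al-2$, and $\de=\frac23$ works for all $\al>\frac43$. Once uniqueness is known, the rest of the theorem follows by compactness.

Most of the individual tools have antecedents. Strichartz estimates on frequency dependent time intervals were used for the Benjamin--Ono equation by Koch and Tzvetkov \cite{KT}. Their bilinear versions were developed by Molinet and Tanaka \cite{MT} and are central in \cite{MZ}. The limiting time scale $N^{\al-2}$ is that of Guo \cite{Guo}. The search for a transversal pair among comparable frequencies appears for instance in \cite{Sch} and \cite{KS}. Lemma \ref{transfer} is an elementary relative of the Christ--Kiselev lemma \cite{CK} and of the embeddings of $V^p$ into $U^q$, $p<q$ (see \cite{HHK}). Improving the regularity of a weak solution step by step is an idea of \cite{Zhou}, and integration by parts in time is the method of \cite{BIT}. The gain at low frequencies for differences is also exploited in \cite{MV} and \cite{MZ}. The construction of weak solutions from local smoothing goes back to \cite{Kato83} and \cite{GV}. Our contribution is the iteration on the H\"older time scale (Proposition \ref{apriori}), together with the observation that it makes negative Sobolev norms unnecessary.

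\medskip
\noindent{\bf Plan of the paper:} Section \ref{S2} fixes the notation and collects the facts we need on the symbol and on free waves. In Section \ref{S3} the free estimates are transferred to our H\"older spaces, and in Section \ref{S4} we show that solutions belong to these spaces. Section \ref{S5} contains the energy estimate for the difference. Theorem \ref{main} is proved in Section \ref{S6}.

\section{Notation, function spaces and preliminary estimates}\label{S2}

\subsection{Notation}
From now on Hypothesis \ref{Hy} holds with $\frac43<\al\le2$, and $L=L_{\al+1}$. We write $A\lesssim B$ for $A\le CB$, and $A\sim B$ for $A\lesssim B\lesssim A$. Constants may depend on $p$ and on fixed exponents, and any further dependence is shown by a subscript. In Sections \ref{S2}--\ref{S5} we assume $0<T\le1$, and no constant depends on $T$.

We let $\hat f(\xi)=\int e^{-ix\xi}f(x)\,dx$ and $\tau_yf=f(\cdot+y)$. The group $U(t)=e^{-tL}$ has symbol $e^{itp(\xi)}$ and preserves real-valued functions. We set
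$$
\tilde u(t)=U(-t)u(t).
$$
Fix an even $\eta\in C_0^\infty(]-2,2[)$ with $0\le\eta\le1$ and $\eta=1$ on $[-1,1]$. The letters $K,M,N,N_j$ denote elements of $2^\Z$. The multiplier $P_N$ has symbol $\eta(\xi/N)-\eta(2\xi/N)$, which is supported in $\{N/2\le|\xi|\le2N\}$. By scaling,
\begin{equation}\label{kernel}
\pa_xP_Nf=\int_\R\kappa_N(y)\,\tau_yf\,dy\quad\text{with}\quad\|\kappa_N\|_{L^1}\lesssim N .
\end{equation}
For an interval $J$, $\Pi_J$ is the multiplier with symbol $1_J$, and $\Pi_r=\Pi_{[-r,r]}$ for $r>0$.

A solution on an interval $I$ is a real-valued $u\in L^\infty_{loc}(I;L^2(\R))$ which satisfies the equation as an $H^{-3}$-valued distribution of $t$. Since $Lu$ and $\pa_x(u^2)$ belong to $L^\infty_{loc}(I;H^{-3})$, such a function has a representative which is locally Lipschitz in $H^{-3}$, hence weakly continuous in $L^2$. We always use this representative. It gives a meaning to the initial condition and satisfies Duhamel's formula. The set of solutions is invariant under translations and under $u(t,x)\mapsto u(-t,-x)$.

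\subsection{Function spaces}
\begin{defi}
For $\de>0$ and $\ga\in\,]\frac12,1]$, $Z^{\de,\ga}_T$ is the space of functions $u:[0,T]\to L^2(\R;\mathbb C)$ such that
$$
\|u\|_{Z^{\de,\ga}_T}:=\sup_{0\le t\le T}\|u(t)\|_{L^2}+\sup_{0\le s<t\le T}\frac{\|\tilde u(t)-\tilde u(s)\|_{H^{-\de\ga}}}{|t-s|^\ga}<\infty .
$$
\end{defi}
Translations in $x$ preserve this norm, $P_N$ and $\Pi_J$ do not increase it, and a free wave $U(t)\varphi$ has norm $\|\varphi\|_{L^2}$. The role of $\de$ is expressed by
\begin{equation}\label{scale}
\|\Pi_K(\tilde u(t)-\tilde u(s))\|_{L^2}\lesssim(K^\de|t-s|)^\ga\|u\|_{Z_T^{\de,\ga}},\qquad K\ge1 .
\end{equation}

\subsection{The resonance function}
For $\xi_1+\xi_2+\xi_3=0$ we set $\Omega=p(\xi_1)+p(\xi_2)+p(\xi_3)$.

\begin{lemm}\label{symbol}
There is $K_0\ge1$ such that
\begin{align}
p'(\xi)-p'(\xi')&\sim r^\al&&\text{if } r\ge K_0\text{ and }|\xi'|+\tfrac r{10}\le|\xi|\le r,\label{velocity}\\
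|\Omega|&\sim\min_j|\xi_j|\,\max_j|\xi_j|^\al&&\text{if }\max_j|\xi_j|\ge K_0.\label{resonance}
\end{align}
\end{lemm}
\begin{proof}
The upper bound in \eqref{velocity} is clear. As $p'$ is even, we may assume that $0\le\xi'<\xi$. For $r\ge20\xi_0$ we have
$$
p'(\xi)-p'(\max(\xi',\xi_0))\ge\int_{\xi-r/20}^\xi p''\gtrsim r^\al .
$$
Since $p'$ is bounded on $[0,\xi_0]$, \eqref{velocity} follows for large $r$. To prove \eqref{resonance} (cf.\ \cite[Lemma 2.1]{MV}), we may assume by symmetry that $0\le\xi_1\le\xi_2$. Then $-\Omega=\int_0^{\xi_1}(p'(\xi_2+s)-p'(s))\,ds$, and \eqref{velocity} applies with $r=\xi_1+\xi_2$.
\end{proof}

The next lemma says that, on a dyadic block, division by $\Omega$ is an average of translations.

\begin{lemm}\label{division}
There is $N_0\ge2^9$ with the following property. If $N_1\le N_2\le N_3\le8N_2$ and $N_3\ge N_0$, there exists $k\in L^1(\R^2)$ such that $\|k\|_{L^1}\lesssim N_1^{-1}N_3^{-\al}$ and
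$$
\frac1{i\Omega}=\int_{\R^2}k(y)e^{i(y_1\xi_1+y_2\xi_2)}\,dy
$$
whenever $\xi_1+\xi_2+\xi_3=0$ and $N_j/2\le|\xi_j|\le2N_j$ for $j=1,2,3$.
\end{lemm}
\begin{proof}
Take a smooth $\chi$ supported in $\{\frac14\le|\xi|\le4\}$ and equal to $1$ on $\{\frac12\le|\xi|\le2\}$. With $\xi_3=-\xi_1-\xi_2$, set
$m(\xi_1,\xi_2)=(i\Omega)^{-1}\prod_{j=1}^3\chi(\xi_j/N_j)$.
If $N_0$ is large, then on the support of the cutoffs we have $|\Omega|\sim N_1N_3^\al$ and
\begin{gather*}
|\pa_1\Omega|=|p'(\xi_1)-p'(\xi_3)|\lesssim N_3^\al,\qquad
|\pa_2\Omega|=\big|p'(|\xi_2|)-p'(|\xi_3|)\big|\lesssim N_1N_3^{\al-1},\\
|\pa_1\pa_2\Omega|=|p''(\xi_3)|\lesssim N_3^{\al-1}.
\end{gather*}
Hence $\mu(\zeta)=N_1N_3^\al\,m(N_1\zeta_1,N_2\zeta_2)$ is supported in $[-4,4]^2$, and $\mu$, $\pa_1\mu$, $\pa_2\mu$, $\pa_1\pa_2\mu$ are $O(1)$. By Cauchy--Schwarz and Plancherel,
$$
\|\hat\mu\|_{L^1(\R^2)}\lesssim\|(1+|y_1|)(1+|y_2|)\hat\mu\|_{L^2(\R^2)}\lesssim1 .
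$$
The $L^1$ norm of the Fourier transform is invariant under dilations, so $k=(2\pi)^{-2}\hat m$ has the required properties.
\end{proof}

\subsection{Estimates for free waves}
We say that two intervals $J,J'\subset[-K,K]$ are \emph{$K$-separated} if $\big||\xi|-|\xi'|\big|\ge K/10$ on $J\times J'$. For $h\in L^2(J\times J')$ we set
\begin{equation}\label{defA}
A(t)h(x)=\int_{J\times J'}e^{ix(\xi+\xi')+it(p(\xi)+p(\xi'))}h(\xi,\xi')\,d\xi\,d\xi' .
\end{equation}
The following estimates are classical (see \cite{KPV} for the first one).

\begin{lemm}\label{free}
Let $N,K\ge1$ and let $J,J'$ be $K$-separated. Then
\begin{align}
\|U(t)P_N\varphi\|_{L^4([0,1];L^\infty)}&\lesssim N^{\frac{1-\al}4}\|\varphi\|_{L^2},\label{str1}\\
\|U(t)\varphi\|_{L^4([0,1];L^\infty)}&\lesssim\|\varphi\|_{L^2},\label{str2}\\
\|A(t)h\|_{L^2([0,1]\times\R)}&\lesssim K^{-\frac\al2}\|h\|_{L^2}.\label{bil0}
\end{align}
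\end{lemm}
\begin{proof}
For $N\lesssim1$, \eqref{str1} is Bernstein's inequality. For large $N$, van der Corput's lemma bounds the kernel of $U(t)P_N^2$ by $C(N^{\al-1}|t|)^{-1/2}$. Convolution with $|t|^{-1/2}$ maps $L^{4/3}(\R)$ into $L^4(\R)$, so \eqref{str1} follows by the $TT^*$ argument. Summing over $N\ge1$, and using Bernstein's inequality for the remaining frequencies, we get \eqref{str2}.

Plancherel and Cauchy--Schwarz give $\|A(t)h\|_{L^2_x}\lesssim K^{1/2}\|h\|_{L^2}$, which proves \eqref{bil0} for $K<K_0$. For $K\ge K_0$, the Jacobian of $(\xi,\xi')\mapsto(\xi+\xi',p(\xi)+p(\xi'))$ has modulus $\sim K^\al$ on $J\times J'$ by \eqref{velocity}. This map is injective there, since its second component is strictly monotone on each segment $\xi+\xi'=\text{const}$. A change of variables and Plancherel's theorem in $(x,t)$ yield \eqref{bil0}.
\end{proof}

\section{Refined linear and multilinear estimates}\label{S3}

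\subsection{Linear and bilinear estimates}
\begin{lemm}\label{transfer}
Let $I$ be a compact interval, $\lambda>0$ and $\ga>\frac12$. Let $(S(t))_{t\in I}$ be a strongly continuous family of bounded operators from a Banach space $X$ to a Banach space $Y$. Assume that
$$
\|S(t)h\|_{L^2(I';Y)}\le C_0\|h\|_X
$$
for all $h\in X$ and all intervals $I'\subset I$ with $|I'|\le1/\lambda$. If $f:I\to X$ satisfies $\|f(t)\|_X\le1$ and $\|f(t)-f(s)\|_X\le(\lambda|t-s|)^\ga$, then
$$
\|S(t)f(t)\|_{L^2(I;Y)}\lesssim C_0(1+\lambda|I|)^{\frac12}.
$$
\end{lemm}
\begin{proof}
We can cut $I$ into at most $1+\lambda|I|$ intervals of length at most $1/\lambda$, so we may assume that $|I|\le1/\lambda$. Divide $I$ into $2^n$ equal intervals, and let $f_n$ be the step function which agrees with $f$ at their left endpoints. On each of these intervals, $f_n-f_{n-1}$ is a constant of norm at most $2^{-n\ga}$. Since $f_n\to f$ uniformly,
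$$
\|Sf\|_{L^2(I;Y)}\le\|Sf_0\|_{L^2(I;Y)}+\sum_{n\ge1}\|S(f_n-f_{n-1})\|_{L^2(I;Y)}\le C_0\sum_{n\ge0}2^{\frac n2-n\ga}.\qedhere
$$
\end{proof}

\begin{prop}\label{refined}
Let $u,v\in Z=Z_T^{\de,\ga}$ and $N,K\ge1$. Let $J,J'$ be $K$-separated and let $I\subset[0,T]$ be an interval. Then
\begin{align}
\|P_Nu\|_{L^2_TL^\infty_x}&\lesssim N^{\frac{1+\de-\al}4}\|u\|_Z,\label{lin}\\
\|\Pi_Ju\,\Pi_{J'}v\|_{L^2(I\times\R)}&\lesssim K^{-\frac\al2}(1+K^\de|I|)^{\frac12}\|u\|_Z\|v\|_Z.\label{bil}
\end{align}
\end{prop}
\begin{proof}
We normalize $u$ and $v$ and apply Lemma \ref{transfer}. In both cases the condition on $f$ holds, up to a constant factor, by \eqref{scale}. For \eqref{lin}, take $S(t)=U(t)P_N:L^2\to L^\infty$, $f=\Pi_{2N}\tilde u$ and $\lambda=N^\de$. By \eqref{str1} and H\"older's inequality in time, $C_0\lesssim N^{\frac{1-\al-\de}4}$. For \eqref{bil}, take $S(t)=A(t):L^2(J\times J')\to L^2$, $f(t)=\widehat{\tilde u(t)}\otimes\widehat{\tilde v(t)}$ restricted to $J\times J'$, and $\lambda=K^\de$. Then $S(t)f(t)=(2\pi)^2\,\Pi_Ju(t)\,\Pi_{J'}v(t)$, and $C_0\lesssim K^{-\frac\al2}$ by \eqref{bil0}.
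\end{proof}

\subsection{Trilinear and quadrilinear estimates}
In each of the next two estimates, two of the factors are not localized in frequency.

\begin{prop}\label{multi}
Let $0<\de<\al$, $N\ge2$, and let $I\subset[0,T]$ be an interval. Let $u_1,\dots,u_4$ have norm at most $1$ in $Z^{\de,\ga}_T$, with $\hat u_1$ supported in $\{N/2\le|\xi|\le2N\}$. Then
\begin{equation}\label{tri}
\Big|\int_I\int_\R u_1u_2u_3\Big|\lesssim N^{-\frac\al2}|I|^{\frac12}+N^{\frac{\de-\al}2}|I| .
\end{equation}
If in addition $\hat u_2$ is supported in $\{|\xi|\le N/32\}$, then
\begin{equation}\label{quad}
\Big|\int_I\int_\R u_1u_2u_3u_4\Big|\lesssim N^{\de-\al}.
\end{equation}
\end{prop}
\begin{proof}
Let $n\in\{3,4\}$ be the number of factors. On the Fourier side we have an absolutely convergent integral over $I\times\{\xi_1+\dots+\xi_n=0\}$, because $n-2$ of the $\hat u_j$ are bounded in $L^1$. For each dyadic $K$, cut the shell $\{K/2\le\max_j|\xi_j|\le K\}\subset\R^n$ into $O(1)$ cubes $J_1\times\dots\times J_n$ of side $K/100$. Our integral is the sum over all these cubes of
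\begin{equation}\label{piece}
\int_I\int_\R\prod_{j=1}^n\Pi_{J_j}u_j .
\end{equation}
If \eqref{piece} is not zero, the cube contains a point $\xi$ with $\sum\xi_j=0$ which satisfies the support conditions. Let $a_1\le\dots\le a_n$ be the numbers $|\xi_j|$ in increasing order. Then $K\ge a_n\ge\max(K,N)/2$. If $a_i-a_j\ge a_n/4$, the two corresponding intervals are $K$-separated, since $\frac18-\frac2{100}\ge\frac1{10}$.

For $n=3$ we have $a_3=a_1+a_2$, so $a_3-a_1\ge a_3/2$. We apply \eqref{bil} to this pair and bound the third factor by $|I|^{1/2}$ in $L^2(I\times\R)$. Thus \eqref{piece} is $O(K^{-\frac\al2}|I|^{\frac12}+K^{\frac{\de-\al}2}|I|)$.

For $n=4$ we have $a_1\le N/32\le a_4/16$ and $a_3\ge a_4/3$, so $a_3-a_1\ge a_4/4$. Moreover, for some choice of signs,
$$
a_1=|a_4\pm a_3\pm a_2|\ge a_2+a_3-a_4\ge2a_2-a_4 ,
$$
whence $a_4-a_2\ge(a_4-a_1)/2\ge a_4/4$. We apply \eqref{bil} to both pairs and find that \eqref{piece} is $O(K^{\de-\al})$.

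In both cases it remains to sum over $K\ge N/2$.
\end{proof}

\section{A priori estimates}\label{S4}

\begin{lemm}\label{start}
Let $F\in L^\infty_TL^1_x$ and let $w\in L^\infty_TL^2_x$ satisfy $\pa_tw+Lw=\Pi\,\pa_xF$, where $\Pi$ is the identity or one of the $\Pi_r$. Then, uniformly in $r$,
$$
\|w\|_{Z_T^{4/3,3/4}}\lesssim\|w\|_{L^\infty_TL^2_x}+\|F\|_{L^\infty_TL^1_x}.
$$
\end{lemm}
\begin{proof}
Here $\de\ga=1$. For smooth $\varphi$, Duhamel's formula and \eqref{str2} give
$$
|\langle\tilde w(t)-\tilde w(s),\varphi\rangle|=\Big|\int_s^t\langle F(t'),U(t')\Pi\,\pa_x\varphi\rangle\,dt'\Big|\lesssim|t-s|^{\frac34}\|F\|_{L^\infty_TL^1_x}\|\varphi\|_{H^1}.\qedhere
$$
\end{proof}

If $u$ and $v$ are solutions, then $w=u-v$ and $z=\frac12(u+v)$ satisfy
\begin{equation}\label{diff}
\pa_tw+Lw+\pa_x(zw)=0 .
\end{equation}

\begin{prop}\label{apriori}
For every $\de>2-\al$ there is $\ga\in\,]\frac12,1]$ such that, for all $R>0$, any two solutions $u,v$ on $[0,T]$ with $L^\infty_TL^2_x$ norms at most $R$ satisfy
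\begin{equation}\label{apr}
\|u-v\|_{Z^{\de,\ga}_T}\lesssim_R\|u-v\|_{L^\infty_TL^2_x}.
\end{equation}
In particular, taking $v=0$, we have $\|u\|_{Z_T^{\de,\ga}}\lesssim_R1$.
\end{prop}
\begin{proof}
Call $\de$ admissible if the conclusion holds for some $\ga$. Any number larger than an admissible one is admissible. Set $W=\|w\|_{L^\infty_TL^2_x}$. Since $\|zw\|_{L^\infty_TL^1_x}\le RW$, Lemma \ref{start} shows that $\frac43$ is admissible, with
\begin{equation}\label{h1}
\|\tilde w(t)-\tilde w(s)\|_{H^{-1}}\lesssim_R|t-s|^{\frac34}W .
\end{equation}
Let now $\de\in\,]2-\al,\frac43]$ be admissible, and let $\de_*=1+\frac{\de-\al}2$ be the midpoint of $2-\al$ and $\de$. It suffices to show that every number larger than $\de_*$ is admissible, since finitely many such steps then reach any number larger than $2-\al$.

By assumption, $\|z\|_{Z_T^{\de,\ga}}\lesssim_R1$ and $\|w\|_{Z_T^{\de,\ga}}\lesssim_RW$. For $N\ge2$ and real $\varphi$ with $\|\varphi\|_{L^2}=1$, \eqref{diff} gives
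$$
\langle P_N(\tilde w(t)-\tilde w(s)),\varphi\rangle=\int_s^t\int_\R\big(U(t')\pa_xP_N\varphi\big)\,z\,w\,dx\,dt' .
$$
The first factor is a free wave of norm $O(N)$. As $\de\le\frac43<\al$, we may use \eqref{tri}, and we get
$$
\|P_N(\tilde w(t)-\tilde w(s))\|_{L^2}\lesssim_R\Big((N^{2-\al}|t-s|)^{\frac12}+N^{\de_*}|t-s|\Big)W .
$$
The left-hand side is also at most $2W$, and $2-\al<\de_*$. It is therefore $\lesssim_R(N^{\de_*}|t-s|)^{1/2}W$. We sum over $N\ge2$ and use \eqref{h1} for the low frequencies. For every $\sigma>\de_*/2$, this yields
\begin{equation}\label{h2}
\|\tilde w(t)-\tilde w(s)\|_{H^{-\sigma}}\lesssim_R|t-s|^{\frac12}W .
\end{equation}
Interpolating \eqref{h1} and \eqref{h2}, we obtain for $0<\theta<1$
$$
\|\tilde w(t)-\tilde w(s)\|_{H^{-\sigma'}}\lesssim_R|t-s|^{\ga'}W,\qquad\sigma'=(1-\theta)\sigma+\theta,\quad\ga'=\tfrac12+\tfrac\theta4 .
$$
Thus $\sigma'/\ga'$ is admissible. This ratio tends to $\de_*$ as $\theta\to0$ and $\sigma\to\de_*/2$.
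\end{proof}

\section{Energy estimate on the difference of two solutions}\label{S5}
Since $2-\al<\frac23$, Proposition \ref{apriori} applies with $\de=\frac23$. We fix the corresponding $\ga$ and set
$$
Z=Z_T^{2/3,\ga},\qquad\ep=\min\big(\tfrac16,\,2\al-\tfrac83\big)>0 .
$$
By \eqref{lin},
\begin{equation}\label{lin2}
\|P_Nu\|_{L^2_TL^\infty_x}\lesssim N^{\frac1{12}}\|u\|_Z,\qquad N\ge1 .
\end{equation}
Let $\mathcal B$ be the set of all $u$ in the unit ball of $Z$ which satisfy $\pa_tu+Lu=\pa_x(fg)$ for some $f,g$ in the unit ball of $Z$. This set is invariant under translations in $x$.

\begin{prop}\label{normal}
Let $u_1,u_2,u_3\in\mathcal B$ and $M=N_1\le N_2\le N_3=N$, with $N\ge N_0$. Then, for $0\le t\le T$,
\begin{equation}\label{nf}
\Big|\int_0^t\int_\R P_{N_1}u_1\,P_{N_2}u_2\,P_{N_3}u_3\Big|\lesssim N^{-1-\ep}\big(1+M^{-1}\|P_Mu_1\|_Z\big).
\end{equation}
\end{prop}
\begin{proof}
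We may assume that $N\le8N_2$, since otherwise the integral vanishes. The functions $v_j=P_{N_j}u_j$ are Lipschitz in time with values in $L^2$, and
$$
\pa_tv_j+Lv_j=G_j:=\pa_xP_{N_j}(f_jg_j),\qquad\|f_j\|_Z,\ \|g_j\|_Z\le1 .
$$
With $k$ given by Lemma \ref{division}, define
$$
B(h_1,h_2,h_3)=\int_{\R^2}k(y)\int_\R\tau_{y_1}h_1\,\tau_{y_2}h_2\,h_3\,dx\,dy .
$$
On the Fourier supports of the $v_j$, this form has symbol $(i\Omega)^{-1}$. Since $\pa_t\hat v_j=ip\,\hat v_j+\hat G_j$, it follows that
\begin{multline*}
\int_0^t\int_\R v_1v_2v_3=\Big[B(v_1,v_2,v_3)\Big]_0^t\\
-\int_0^t\Big(B(G_1,v_2,v_3)+B(v_1,G_2,v_3)+B(v_1,v_2,G_3)\Big)dt' .
\end{multline*}
We bound these terms in turn, using $\|k\|_{L^1}\lesssim M^{-1}N^{-\al}$ and $N^{\frac16-\al}\le N^{-1-\ep}$.

By Bernstein's inequality and $\|v_1\|_Z\le1$, the boundary terms are
$$
\lesssim M^{-\frac12}N^{-\al}\|v_1\|_Z\le N^{-\al}(1+M^{-1}\|v_1\|_Z).
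$$
By \eqref{kernel}, $\|G_j\|_{L^\infty_TL^1_x}\lesssim N_j$. Hence \eqref{lin2} gives
$$
\int_0^t|B(G_1,v_2,v_3)|\,dt'\le\|k\|_{L^1}\|G_1\|_{L^\infty_TL^1_x}\|v_2\|_{L^2_TL^\infty_x}\|v_3\|_{L^2_TL^\infty_x}\lesssim N^{\frac16-\al}.
$$
If $M>2^{-9}N$, the same computation applies to the terms with $G_2$ and $G_3$.

Suppose finally that $M\le2^{-9}N$, and let $\{j,l\}=\{2,3\}$. By \eqref{kernel}, the time integral containing $G_j$ is
$$
\lesssim M^{-1}N^{1-\al}\sup_{y,y'\in\R}\Big|\int_0^t\int_\R\tau_yv_l\;\tau_{y'}v_1\;f_j\,g_j\Big| .
$$
As $2M\le N_l/32$, we can apply \eqref{quad}. This gives the bound $M^{-1}N^{\frac53-2\al}\|v_1\|_Z$, and $\frac53-2\al\le-1-\ep$.
\end{proof}

\begin{prop}\label{energy}
Let $u,v$ be solutions on $[0,T]$ with $L^\infty_TL^2_x$ norms at most $R$, such that $u(0)=v(0)$. Then
$$
\|u-v\|_{L^\infty_TL^2_x}^2\lesssim_RT^{\frac\ep2}\|u-v\|_{L^\infty_TL^2_x}^2 .
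$$
\end{prop}
\begin{proof}
Let $w,z$ be as in \eqref{diff}, and assume that $W=\|w\|_{L^\infty_TL^2_x}>0$. By Proposition \ref{apriori}, there is $c=c(R)>0$ such that $cu$, $cv$ and $cw/W$ belong to $\mathcal B$. By \eqref{diff} and Bernstein's inequality,
$\|\pa_tP_M\tilde w\|_{L^\infty_TL^2_x}\lesssim M^{3/2}RW$.
Since $w(0)=0$, this implies $\|P_Mw\|_Z\lesssim M^{3/2}RW$. Using \eqref{apr} instead when $M\ge1$, we get
\begin{equation}\label{low}
\|P_Mw\|_Z\lesssim_RMW\qquad\text{for all }M\in2^\Z .
\end{equation}

\emph{The energy identity.} For $\Lambda\ge1$ set
$$
E_\Lambda(t)=\frac1{2\pi}\int_\R\eta(\xi/\Lambda)|\hat w(t,\xi)|^2d\xi,\qquad a(\xi)=\xi\,\eta(\xi/\Lambda).
$$
The function $E_\Lambda$ is Lipschitz and vanishes at $0$. From \eqref{diff}, after symmetrizing in the two factors $w$, we obtain
\begin{equation}\label{id}
E_\Lambda(t)=\frac i{(2\pi)^2}\int_0^t\int_{\xi_1+\xi_2+\xi_3=0}\big(a(\xi_2)+a(\xi_3)\big)\hat z(\xi_1)\hat w(\xi_2)\hat w(\xi_3)\,d\xi_1d\xi_2\,dt' .
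\end{equation}
This integral converges absolutely, so we may decompose the three factors dyadically. Since $a'$ is a dilate of a fixed test function, $a'(\xi)=\int\rho_\Lambda(y)e^{iy\xi}dy$ with $\|\rho_\Lambda\|_{L^1}$ independent of $\Lambda$. Since $a$ is odd,
$$
a(\xi_2)+a(\xi_3)=a(\xi_2)-a(\xi_2+\xi_1)=-\xi_1\int_0^1\int_\R\rho_\Lambda(y)e^{iy(\xi_2+\theta\xi_1)}\,dy\,d\theta .
$$
We insert this formula into each dyadic piece of \eqref{id} and apply \eqref{kernel} to the derivative, which now falls on $z$. The resulting bound does not depend on $\Lambda$. Letting $\Lambda\to\infty$, we arrive at
\begin{equation}\label{sum}
\|w(t)\|_{L^2}^2\lesssim\sum_{N_1,N_2,N_3}Q(N_1,N_2,N_3),
\end{equation}
where
$$
Q=Q(N_1,N_2,N_3)=N_1\sup_{y,y'\in\R}\Big|\int_0^t\int_\R P_{N_1}\tau_yz\;P_{N_2}\tau_{y'}w\;P_{N_3}w\Big| .
$$

\emph{Estimates for $Q$.} Let $M$ and $N$ be the smallest and the largest of the $N_j$. The remaining one is at least $N/8$ if $Q\ne0$, so each pair $(M,N)$ accounts for $O(1)$ nonzero terms. Bernstein's inequality gives
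\begin{equation}\label{Q1}
Q\lesssim_RTNM^{\frac12}W^2 .
\end{equation}
For $N\ge N_0$ we also have
\begin{equation}\label{Q2}
Q\lesssim_RN^{-\ep}W^2 .
\end{equation}
To see this, write $z=\frac12(u+v)$ and apply Proposition \ref{normal}, with the factors ordered by frequency. If $N_1=M$, we get $Q\lesssim_RMN^{-1-\ep}(1+M^{-1})W^2$. Otherwise the lowest frequency is carried by $w$, and \eqref{low} gives $Q\lesssim_RN_1N^{-1-\ep}W^2$. Both bounds imply \eqref{Q2}.

We use \eqref{Q1} for $N<N_0$. For $N\ge N_0$ we take the geometric mean of \eqref{Q1} and \eqref{Q2} with weights $\frac\ep2$ and $1-\frac\ep2$. After summation over $M\le N$, \eqref{sum} becomes
$$
\|w(t)\|_{L^2}^2\lesssim_R\Big(T\sum_{N<N_0}N^{\frac32}+T^{\frac\ep2}\sum_{N\ge N_0}N^{-\frac\ep4+\frac{\ep^2}2}\Big)W^2\lesssim T^{\frac\ep2}W^2,
$$
because $\ep\le\frac16$.
\end{proof}

\section{Unconditional global well-posedness in $L^2(\R)$}\label{S6}

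\subsection{Unconditional uniqueness}\label{uniq}
Let $u,v$ be solutions on a compact interval, bounded by $R$ in $L^2$, which agree at some time $t_0$. By Proposition \ref{energy} and the symmetries of the equation, they agree at all times of this interval within a distance $T=T(R)>0$ of $t_0$. After finitely many steps, they agree on the whole interval. Hence two solutions on an arbitrary interval which agree at one time are equal.

\subsection{A compactness lemma}
We shall approximate \eqref{fKdV} by the truncated equations
\begin{equation}\label{trunc}
\pa_tu_n+Lu_n+\tfrac12\Pi_n\pa_x(u_n^2)=0 .
\end{equation}

\begin{lemm}\label{compact}
Let $(u_n)$ be a bounded sequence of real-valued functions in $L^\infty(\R;L^2(\R))$. Assume either that every $u_n$ solves the equation in \eqref{fKdV}, or that every $u_n$ solves \eqref{trunc}. Then there are a subsequence and a solution $u\in L^\infty(\R;L^2(\R))$ of the equation in \eqref{fKdV} such that, along this subsequence,
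\begin{equation}\label{weak}
u_n(t_n)\rightharpoonup u(t)\ \text{ in }L^2(\R)\quad\text{whenever }t_n\to t .
\end{equation}
\end{lemm}
\begin{proof}
The $u_n$ are uniformly Lipschitz in $H^{-3}$. They are therefore equicontinuous with values in a closed ball of $L^2$ endowed with its weak topology, which is compact and metrizable. The Arzel\`a--Ascoli theorem gives a subsequence and a weakly continuous $u$ satisfying \eqref{weak}.

We claim that $u_n\to u$ in $L^2_{loc}(\R^2)$. Take $\psi\in\mathcal S(\R)$ with $\psi(0)\ne0$ and $\hat\psi$ supported in $[-1,1]$. As a function independent of time, $\psi$ belongs to $Z_1^{4/3,3/4}$, and $(u_n)$ is bounded in this space by Lemma \ref{start}. For $N\ge4$, the intervals $\pm[N/2,N]$ are $N$-separated from $[-1,1]$. Thus \eqref{bil} gives, for $K\ge2$ and with $C$ independent of $n$ and $K$,
$$
\|\psi\,(1-\Pi_K)u_n\|_{L^2([0,1]\times\R)}\le C\sum_{N>K}N^{\frac23-\frac\al2}.
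$$
The right-hand side tends to $0$ as $K\to\infty$, and so does $\|\psi\,(1-\Pi_K)u\|_{L^2([0,1]\times\R)}$. For fixed $K$, \eqref{weak} shows that $\Pi_Ku_n\to\Pi_Ku$ pointwise and boundedly, so that $\psi\,\Pi_Ku_n\to\psi\,\Pi_Ku$ in $L^2([0,1]\times\R)$. Therefore $\psi u_n\to\psi u$ in $L^2([0,1]\times\R)$, and the claim follows by translation in $t$ and $x$.

For real $\varphi\in H^3(\R)$ we have
$$
\langle u_n(t)-u_n(0),\varphi\rangle=\int_0^t\Big(\langle u_n,L\varphi\rangle+\tfrac12\langle u_n^2,\pa_x\varphi_n\rangle\Big)dt',
$$
with $\varphi_n=\varphi$ or $\varphi_n=\Pi_n\varphi$. The functions $\pa_x\varphi_n$ converge uniformly to $\pa_x\varphi$, which vanishes at infinity. The functions $u_n^2$ are bounded in $L^\infty_tL^1_x$ and converge to $u^2$ in $L^1_{loc}(\R^2)$. We can thus pass to the limit, and $u$ is a solution.
\end{proof}

\subsection{Global existence and strong continuity in $L^2(\R)$}
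Let $u_0\in L^2(\R)$. On the real-valued functions of $\Pi_nL^2(\R)$, \eqref{trunc} is an ordinary differential equation with a locally Lipschitz vector field. It conserves the $L^2$ norm, because $L$ is skew-adjoint and $\int u_n\pa_x(u_n^2)\,dx=0$. Its solution with datum $\Pi_nu_0$ is therefore global. Lemma \ref{compact} then provides a global solution $u$ to \eqref{fKdV} such that
$$
\|u(t)\|_{L^2}\le\|u_0\|_{L^2}\qquad\text{for all }t\in\R .
$$
For $s\in\R$, the same construction with datum $u(s)$ produces $u(s+\cdot)$, by Subsection \ref{uniq}. Evaluating at time $-s$, we find $\|u_0\|_{L^2}\le\|u(s)\|_{L^2}$. So the $L^2$ norm of $u$ is constant. As $u$ is weakly continuous, it belongs to $C(\R;L^2(\R))$. Together with Subsection \ref{uniq}, this proves (i) and (ii).

\subsection{Continuity of the flow map}
Let $u_{0,n}\to u_0$ in $L^2(\R)$, and let $u_n$ and $u$ be the corresponding solutions. Suppose that $u_n$ does not converge to $u$ in $C([-T,T];L^2(\R))$. Then, along a subsequence, there are times $t_n\to t$ such that $\|u_n(t_n)-u(t_n)\|_{L^2}$ stays bounded away from $0$. By Lemma \ref{compact} and uniqueness, $u_n(t_n)\rightharpoonup u(t)$ along a further subsequence. On the other hand,
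$$
\|u_n(t_n)\|_{L^2}=\|u_{0,n}\|_{L^2}\longrightarrow\|u_0\|_{L^2}=\|u(t)\|_{L^2}.
$$
Hence $u_n(t_n)\to u(t)$ strongly. Since also $u(t_n)\to u(t)$, we have a contradiction. This proves (iii) and completes the proof of Theorem \ref{main}.\qed

\end{document}
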